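\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\rg}{\operatorname{rg}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}

\title[Co-dimension one stable Yang-Mills blowup]{Co-dimension one stable blowup for the hyperbolic Yang-Mills equations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equivariant Yang-Mills equations in $1+d$ dimensions. For $d\geq 11$, Bizo\'n, Glogi\'c and Wasserman recently found a second self-similar solution in closed form, and proposed it as a candidate for the threshold of blowup. We determine its unstable spectrum in every dimension $d\geq 11$. Apart from the time translation mode, it has exactly two unstable modes for $11\leq d\leq 17$ and exactly one for $d\geq 18$. We then prove that the nearby data which blow up with this profile form a $C^1$ manifold of co-dimension two and one, respectively.
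\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $A$ be an $\mathfrak{so}(d)$-valued connection on Minkowski space $\R^{1+d}$ of the equivariant form
\[
A_0=0,\qquad A^{ij}_k(t,x)=(\delta^j_kx^i-\delta^i_kx^j)\,u(t,|x|).
\]
For such connections the Yang-Mills equations are equivalent to a radial wave equation in $d+2$ space dimensions,
\begin{equation}\label{YM}
\Big(\partial_t^2-\partial_r^2-\frac{d+1}{r}\partial_r\Big)u=(d-2)u^2(3-r^2u).
\end{equation}
This equation is energy-supercritical for $d\geq5$. It has the self-similar solutions
\[
u_T^\pm(t,r)=\frac{\alpha_\pm}{r^2+\beta_\pm(T-t)^2},
\]
where
\[
\alpha_\pm=2\pm2\sqrt{\tfrac{d-4}{3(d-2)}},\qquad
\beta_\pm=\tfrac13\Big(2d-8\pm\sqrt{3(d-2)(d-4)}\Big).
\]
The solution $u^+_T$, due to Biernat and Bizo\'n \cite{BB}, is stable \cite{G22,G24}. The solution $u_T^-$ was discovered by Bizo\'n, Glogi\'c and Wasserman \cite{BGW}. It is smooth for $t<T$ exactly when $\beta_->0$, that is, for $d\geq11$.

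The stability of $u_T^-$ was left open in \cite[Sec.~V]{BGW}. The authors announced there, without proof, that it should have two unstable modes for $11\leq d\leq17$ and one for $d\geq19$. In the latter range they expect it to have a stable manifold of co-dimension one which forms the threshold of blowup. In this paper we prove the predicted count, extend it to all integers $d\geq 11$, and construct the stable manifold.

From now on we write $u_T,\alpha,\beta$ for $u_T^-,\alpha_-,\beta_-$, and we set
\[
N_d:=\begin{cases}2,&11\leq d\leq17,\\ 1,&d\geq18.\end{cases}
\]
Let $u[t]:=(u(t,\cdot),\partial_tu(t,\cdot))$ and $\Gamma_T:=\{0\leq t<T,\ r\leq T-t\}$. We measure solutions in $\Gamma_T$ by
\[
\|u[t]\|_{k,T}:=\big\|\big(h^2u(t,h\,\cdot),\,h^3\partial_tu(t,h\,\cdot)\big)\big\|_{H^k\times H^{k-1}(\B^{d+2})},\qquad h=T-t.
\]
Note that $\|u_T[t]\|_{k,T}$ is a positive constant. The notion of solution is given in Sec.~\ref{Sec:Sim}.

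\begin{theorem}\label{Thm:Main}
Let $d\geq11$ and $k>\frac d2+2$ be integers, and let $X$ be the space of real radial pairs in $H^k\times H^{k-1}(\B_2^{d+2})$. There exist $\delta,\varepsilon,\omega>0$, an open neighborhood $\mc U\subseteq X$ of $u_1[0]$, a $C^1$ submanifold $\mc M\subseteq\mc U$ of co-dimension $N_d$ through $u_1[0]$, and a $C^1$ function $T_*:\mc M\to(1-\varepsilon,1+\varepsilon)$ with the following properties. Denote by $u$ the solution of \eqref{YM} with data $\mb f\in\mc U$.
\begin{itemize}
\item[(1)] If $\mb f\in\mc M$ and $T=T_*(\mb f)$, then $u$ exists in $\Gamma_T$ and
\[
\|u[t]-u_T[t]\|_{k,T}\lesssim(T-t)^\omega\,\|\mb f-u_1[0]\|_X,\qquad 0\leq t<T.
\]
In particular, $(T-t)^2u(t,0)\to\alpha/\beta$, so the curvature blows up at $(T,0)$.
\item[(2)] Let $|T-1|<\varepsilon$. The solution exists in $\Gamma_T$ and satisfies $\|u[t]-u_T[t]\|_{k,T}\leq\delta$ for all $t\in[0,T)$ if and only if $\mb f\in\mc M$ and $T=T_*(\mb f)$.
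\end{itemize}
\end{theorem}

The co-dimension comes from the following spectral result. We call $\la$ an \emph{unstable eigenvalue} if $\Re\la\geq0$ and the linearization of \eqref{YM} at $u_T$ has a solution $(T-t)^{-2-\la}f(\frac r{T-t})$ with $f\neq0$ radial and smooth on the closed unit ball. Time translation produces the eigenvalue $\la=1$.

\begin{theorem}\label{Thm:Spec}
Let $d\geq11$ be an integer. The set of unstable eigenvalues of $u_T$ is
\[
\{\la_2,1,\la_1\}\quad\text{for }11\leq d\leq17,\qquad\quad\{1,\la_1\}\quad\text{for }d\geq18,
\]
where $0<\la_2<1<\la_1$. These are all the eigenvalues in $\{\Re\la\geq0\}$ of the linearized operator $\mb L$ defined in Sec.~\ref{Sec:Sim}, and each is algebraically simple.
\end{theorem}

\begin{remark}
For $d\geq18$ the manifold $\mc M$ locally divides the data into two sides, and by (2) solutions on either side move away from the profile. We do not determine their later behavior. Thus the conjecture that one side disperses while the other blows up remains open. All our statements concern equivariant perturbations.
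\end{remark}

\begin{remark}
Smooth data are dense in $\mc M$, since $\mc M$ is a graph over its tangent space in $N_d$ transversal directions, which can be chosen smooth. Extending such data beyond $\B_2^{d+2}$ gives smooth compactly supported data that blow up as in (1).
\end{remark}

\subsection{History of the problem and related results}
Numerical evidence that the threshold of Yang-Mills blowup is governed by a self-similar solution with one instability goes back to Bizo\'n and Tabor \cite{BT}, who studied $d=5$. The profile they observed is not known in closed form. For $d\geq11$ there is a third profile besides $u_T^\pm$. It was found in \cite{BGW}, and its existence in all these dimensions was proved by Bizo\'n and Kluszczy\'nski \cite{BK} for odd $d$ and by Bizo\'n \cite{B26} for even $d$. These papers are concerned with the existence of profiles.

The stability of $u_T^+$ was established for $d=5$ by Donninger \cite{D14} and by Costin, Donninger, Glogi\'c and Huang \cite{CDGH}, and in higher dimensions by Glogi\'c \cite{G22,G24}. The central step in \cite{CDGH,G22} is to remove the eigenvalue $\la=1$ by a supersymmetric transformation, and to control the three-term recurrence of the resulting Heun equation by a quasi-solution. The same strategy gives co-dimension one stable blowup for the cubic wave equation in dimension seven \cite{GS}, where the unstable eigenvalue is explicit and can be removed too.

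For $u_T^-$ we have no formula for the unstable eigenvalues. Moreover, their number changes with the dimension. We therefore need a method that counts eigenvalues.

\subsection{Overview of the paper and sketch of the proof}
In Sec.~\ref{Sec:Sim} we pass to similarity variables and set up the linear flow. Sec.~\ref{Sec:Spec} proves Theorem~\ref{Thm:Spec} in three steps.

First, we remove $\la=1$ as in \cite{G22}, and arrive at the same Heun operator with $\beta_-$ in place of $\beta_+$. Second, we exchange two parameters in its recurrence. We borrow this idea from the work of Casals and Teixeira da Costa \cite{CT} on black holes, where it replaces Whiting's transformation \cite{W}. On the level of functions it is an Euler transformation of Heun's equation, cf.~\cite{KS}. In our problem the result is a self-adjoint quadratic pencil with positive mass and positive damping. Hence the unstable eigenvalues are real and simple, and their number is the Morse index of the pencil at $\la=0$. Third, we compute this index from another three-term recurrence by means of quasi-solutions. Their errors are affine in $(\beta,d)$, so one short table covers all $d\geq18$. The only numerical input is the evaluation of the explicit expressions in Appendix~\ref{App}, for which a pocket calculator suffices.

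Sec.~\ref{Sec:Nonlin} deduces Theorem~\ref{Thm:Main} by a Lyapunov-Perron argument of the kind used in \cite{D14,G22,GS}.

\subsection{Notation}
The ball of radius $R$ about the origin of $\R^n$ is $\B^n_R$, and $\B^n=\B^n_1$. We identify radial functions with their profiles. We write $(a)_n=a(a+1)\cdots(a+n-1)$, and $\mc O$ denotes the space of functions holomorphic in some complex neighborhood of $[0,1]$. Implicit constants may depend on $d$ and on the Sobolev order. Throughout,
\[
\gamma:=\tfrac d2+2,\qquad\nu:=\gamma-4-\tfrac32\beta.
\]
As a function of real $d$, the number $\beta$ vanishes at $d=10$, and
\[
2\beta'(d)=\frac23\bigg(2-\frac{\sqrt3\,(d-3)}{\sqrt{(d-2)(d-4)}}\bigg)
\]
is increasing with limit $\frac23(2-\sqrt3)$. Consequently, for $d\geq11$,
\begin{equation}\label{beta}
0.169<2\beta'(d)<0.179,\qquad\gamma>7+\tfrac{11}2\beta,\qquad\nu>0.
\end{equation}

\section{Similarity variables and well-posedness in lightcones}\label{Sec:Sim}

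\noindent Put $\tau=\log\frac T{T-t}$, $\rho=\frac r{T-t}$ and $\Psi(\tau)(\rho)=\big((T-t)^2u,(T-t)^3\partial_tu\big)(t,r)$. Inside $\Gamma_T$, Eq.~\eqref{YM} becomes
\begin{equation}\label{Psi}
\partial_\tau\Psi=\mb L_0\Psi+\begin{pmatrix}0\\(d-2)\Psi_1^2(3-\rho^2\Psi_1)\end{pmatrix},\qquad
\mb L_0\mb f=\begin{pmatrix}f_2-\rho f_1'-2f_1\\ \Delta f_1-\rho f_2'-3f_2\end{pmatrix},
\end{equation}
where $\Delta$ is the Laplacian of $\R^{d+2}$. For an integer $j>\frac d2+1$, let $\mc H^j$ be the space of radial pairs in $H^j\times H^{j-1}(\B^{d+2})$.

\begin{lemma}\label{Lem:Free}
The free wave flow induces a strongly continuous semigroup $\mb S_0$ on $\mc H^j$ with $\|\mb S_0(\tau)\|\lesssim e^{-2\tau}$. Its generator acts as $\mb L_0$ in the sense of distributions, and its domain contains all pairs that are smooth on the closed ball.
\end{lemma}

\begin{proof}
Let $n=d+2$. Extend $\mb f\in\mc H^j$ boundedly to a radial pair on $\R^n$, and let $v$ be the free wave with these data. With $h=e^{-\tau}$, define $\mb S_0(\tau)\mb f$ as the restriction to $\B^n$ of
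\[
\big(h^2v(1-h,h\,\cdot),\ h^3\partial_tv(1-h,h\,\cdot)\big).
\]
By finite speed of propagation this is independent of the extension, and by scaling it is a semigroup. Strong continuity and the claims about the generator follow from the formula. At each fixed time,
\begin{align*}
\|v(h\,\cdot)\|_{H^j(\B^n)}&\lesssim\|v\|_{L^\infty}+h^{j-n/2}\|\nabla^jv\|_{L^2},\\
h\|\partial_tv(h\,\cdot)\|_{H^{j-1}(\B^n)}&\lesssim\|\partial_tv\|_{L^n}+h^{j-n/2}\|\nabla^{j-1}\partial_tv\|_{L^2}.
\end{align*}
Since $j>n/2$, Sobolev embedding and the energy estimate bound the right sides by a multiple of $\|\mb f\|_{\mc H^j}$, uniformly for $0\leq t\leq1$.
\end{proof}

By a \emph{solution} we mean a continuous $\mc H^j$-valued function that satisfies the Duhamel form of \eqref{Psi}. As $H^j(\B^{d+2})$ is an algebra, solutions exist locally and are unique.

The solution $u_T$ corresponds to a static $\Psi_*$ with first component $U=\alpha/(\rho^2+\beta)$. The difference $\Phi=\Psi-\Psi_*$ obeys
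\begin{equation}\label{Phi}
\partial_\tau\Phi=\mb L\Phi+\mb N(\Phi),\qquad\mb L=\mb L_0+\mb L',
\end{equation}
where
\[
\mb L'\mb f=(0,Vf_1),\qquad\mb N(\mb f)=\big(0,(d-2)[3(1-\rho^2U)f_1^2-\rho^2f_1^3]\big),
\]
and $V=3(d-2)(2U-\rho^2U^2)$. The identities $(d-2)\alpha^2=8(1+\beta)$ and $3(d-2)\alpha=2(3\beta+d+2)$ give
\begin{equation}\label{V}
V=\frac{24\beta(1+\beta)}{(\rho^2+\beta)^2}+\frac{8\nu}{\rho^2+\beta}.
\end{equation}
The operator $\mb L'$ is compact on $\mc H^j$. We use the following part of \cite[Theorem B.1]{G22}.

\begin{proposition}\label{Prop:Compact}
Let $\mb L_0$ generate a strongly continuous semigroup of size $O(e^{\omega_0\tau})$ on a Hilbert space, let $\mb L'$ be compact, and let $\omega_1>\omega_0$. Then $\mb L_0+\mb L'$ generates a strongly continuous semigroup $\mb S$. Its spectrum in $\{\Re\la\geq\omega_1\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the kernel of the sum of their Riesz projections, $\mb S$ has growth bound at most $\omega_1$.
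\end{proposition}

We apply this with $\omega_0=-2$ and $\omega_1=-1$.

\section{Spectral analysis}\label{Sec:Spec}

\noindent In this section we write
\[
\ka=\la/2,\qquad x=\rho^2,\qquad\xi=x+\beta,\qquad p=x(1-x)\xi.
\]

\subsection{The spectral ODE}
If $\mb L\mb f=\la\mb f$, then $f_2=(\rho\partial_\rho+\la+2)f_1$ and $D_\la f_1=0$, where
\[
D_\la:=\Delta+V-(\rho\partial_\rho+\la+3)(\rho\partial_\rho+\la+2).
\]
By \eqref{V} we have $D_\la(\xi^{-2}F(x))=4\xi^{-2}\mc L_\ka F$ with
\begin{multline*}
\mc L_\ka F:=x(1-x)F''+\Big[\gamma-1-\big(2\ka+\tfrac72\big)x-\frac{4x(1-x)}\xi\Big]F'\\
+\big(\ka-\tfrac12\big)\Big(\frac{4x}\xi-\ka-3\Big)F.
\end{multline*}
The time translation mode is $F=1$, at $\ka=\frac12$.

\begin{lemma}\label{Lem:ODE}
Let $\Re\la\geq0$. The following are equivalent: $\la$ is an unstable eigenvalue; $\la$ is an eigenvalue of $\mb L$; the operator $\mc L_\ka$ has a nontrivial kernel in $\mc O$. In this case the eigenspace is one-dimensional. If $\la$ is not algebraically simple, there are $F_0\neq0$ and $F_1$ in $\mc O$ such that
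\begin{equation}\label{chain}
\mc L_{\ka'}\big(F_0+(\ka'-\ka)F_1\big)=O\big((\ka'-\ka)^2\big)\qquad\text{as }\ka'\to\ka.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\mc L_\ka F\in\mc O$ and that $F(\rho^2)\in H^j(\B^{d+2})$. We claim that $F\in\mc O$. The Frobenius indices at $x=0$ are $0$ and $-d/2$. The equation has a particular solution analytic at $0$, and $F$ is bounded, so $F$ is analytic there. The indices at $x=1$ are $0$ and $e=\frac{d-3}2-\la$. A solution that is not analytic at $1$ has leading singular term $(1-x)^e$ if $e\notin\mathbb N_0$, and $(1-x)^e\log(1-x)$ if $e\in\mathbb N_0$. Neither belongs to $H^j$ near $1$, because $\Re e<j-\frac12$. This proves the claim.

Conversely, a kernel element in $\mc O$ gives a smooth eigenfunction. The solution analytic at $0$ is unique up to a factor. Finally, if $(\mb L-\la)\mb f^0=0$ and $(\mb L-\la)\mb f^1=\mb f^0$, then elimination of the second components gives $D_\la f_1^1+(\partial_\la D_\la)f_1^0=0$. Together with the claim, this yields \eqref{chain}.
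\end{proof}

In Secs.~\ref{Sec:SUSY}--\ref{Sec:Pencil} we use only that $\beta>0$ and $\gamma>4$. In particular, $d$ may be real.

\subsection{Removal of the symmetry eigenvalue}\label{Sec:SUSY}
Define
\[
\mc A_\ka F:=\frac{(1-x)F'-(\ka-\frac12)F}\xi,\qquad
\mc B_\ka y:=x\xi y'+\big(\ka x+(\ka+3)\beta\big)y,
\]
and $\mc C_\ka:=(1-x)\partial_x-\ka-\frac12$. Expanding both sides, one checks that
\[
\mc L_\ka F=\mc B_\ka\mc A_\ka F+(\gamma-4-\ka)F',\qquad\mc C_\ka(F')=(\xi\mc A_\ka F)'.
\]
Therefore the operator $\mc T_\ka y:=\mc C_\ka\mc B_\ka y+(\gamma-4-\ka)(\xi y)'$ satisfies
\begin{equation}\label{inter1}
\mc T_\ka\mc A_\ka=\mc C_\ka\mc L_\ka.
\end{equation}
This is the supersymmetric partner from \cite{G22}. Explicitly,
\begin{multline*}
\mc T_\ka y=py''+\Big[\gamma\beta+\big(\gamma-2-(2\ka+\tfrac92)\beta\big)x-(2\ka+\tfrac52)x^2\Big]y'\\
-\Big[\ka(\ka+\tfrac32)x+\beta(\ka+\tfrac12)(\ka+3)-\gamma+4\Big]y.
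\end{multline*}
Since we need to produce eigenvalues as well as to exclude them, we also need a converse to \eqref{inter1}.

\begin{lemma}\label{Lem:SUSY}
Let $\Re\ka\geq0$ and $\ka\neq\frac12$. Then $\mc A_\ka$ maps the kernel of $\mc L_\ka$ in $\mc O$ bijectively onto the kernel of $\mc T_\ka$ in $\mc O$.
\end{lemma}

\begin{proof}
The solutions of $\mc A_\ka F=0$ are the multiples of $(1-x)^{1/2-\ka}\notin\mc O$, so the map is injective. Let $y\in\mc O$ and $\mc T_\ka y=0$.

If $\ka=\gamma-4$, then $\mc C_\ka\mc B_\ka y=0$. Nonzero solutions of $\mc C_\ka w=0$ behave like $(1-x)^{-\ka-1/2}$ at $1$, and those of $\mc B_\ka w=0$ behave like $x^{-\ka-3}$ at $0$. Hence $y=0$.

Otherwise put $G=-\mc B_\ka y/(\gamma-4-\ka)$, so that $\mc C_\ka G=(\xi y)'$. Then
\[
F:=\frac{(1-x)G-\xi y}{\ka-\frac12}
\]
satisfies $F'=G$. It follows that $\mc A_\ka F=y$ and $\mc L_\ka F=0$.
\end{proof}

\subsection{Exchange of parameters}
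The recurrence behind $\mc T_\ka$ is
\begin{equation}\label{Trec}
\mc T_\ka x^n=\beta n(n-1+\gamma)x^{n-1}-\Theta_nx^n-(n+\ka)(n+c)x^{n+1},
\end{equation}
where $c:=\ka+\frac32$ and
\[
\Theta_n:=\beta(n+\ka+3)(n+\ka+\tfrac12)-(n+1)(n+\gamma-4).
\]
We interchange $\gamma$ and $c$ in the two outer terms and leave $\Theta_n$ as it is:
\begin{equation}\label{Krec}
\mc K_\ka x^n:=\beta n(n-1+c)x^{n-1}-\Theta_nx^n-(n+\ka)(n+\gamma)x^{n+1}.
\end{equation}
This is the action on monomials of the differential operator
\begin{multline}\label{K}
\mc K_\ka h=ph''+p\Big[\frac{\ka+\frac32}x-\frac{\ka+3}{1-x}+\frac{\gamma-\ka-\frac72}\xi\Big]h'\\
-\Big[\ka\gamma x+\beta(\ka+\tfrac12)(\ka+3)-\gamma+4\Big]h.
\end{multline}

\begin{lemma}\label{Lem:Euler}
For $\Re\ka>-\frac32$, the map
\[
\mc E_\ka:\ \sum_{n\geq0}a_nx^n\longmapsto\sum_{n\geq0}\frac{(\gamma)_n}{(c)_n}\,a_nx^n
\]
is a bijection of $\mc O$. It depends holomorphically on $\ka$, and
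\begin{equation}\label{inter2}
\mc K_\ka\mc E_\ka=\mc E_\ka\mc T_\ka.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Re a,\Re b>0$, and choose $N\in\mathbb N$ with $\Re(b+N-a)>0$. Multiplication of the Taylor coefficients of $y$ by $(a)_n/(b)_n$ is given by
\[
\frac{(x\partial_x+b)_N}{(b)_N\,B(a,b+N-a)}\int_0^1s^{a-1}(1-s)^{b+N-a-1}y(sx)\,ds,
\]
with $B$ the beta function. This formula preserves holomorphy in every convex open neighborhood of $[0,1]$, and it is holomorphic in $(a,b)$. Swapping $a$ and $b$ gives the inverse. Finally, $e_n=(\gamma)_n/(c)_n$ satisfies $(n+c)e_{n+1}=(n+\gamma)e_n$. Hence \eqref{inter2} follows from \eqref{Trec} and \eqref{Krec}.
\end{proof}

The nonzero Frobenius indices of $\mc K_\ka$ are $-\ka-\frac12$ at $x=0$ and $-\ka-2$ at $x=1$. They do not depend on $d$, and their real parts are negative for $\Re\ka\geq0$. Thus smoothness at the lightcone, which originally involved about $d/2$ derivatives, has become a finite energy condition.

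\subsection{A self-adjoint pencil}\label{Sec:Pencil}
Let
\[
\varphi:=\Big(\frac{x(1-x)}\xi\Big)^{1/2},\qquad\chi:=\frac{\varphi'}\varphi,\qquad W:=x^{3/2}(1-x)^3\xi^{\gamma-7/2}.
\]
The first bracket in \eqref{K} equals $W'/W+2\ka\chi$. With $g=\varphi^\ka h$ we therefore obtain
\begin{equation}\label{pencil}
-\frac Wp\,\varphi^\ka\mc K_\ka h=\mc P_\ka g:=-(Wg')'+\Big(\ka^2M+\ka C-\frac\nu p\Big)Wg,
\end{equation}
where
\[
M=\chi^2+\frac\beta p,\qquad C=\chi'+\chi\frac{W'}W+\frac{\gamma x+\frac72\beta}p.
\]
Using $2p\chi=\beta-2\beta x-x^2$, we find
\begin{align*}
4p^2M&=(x^2+\beta)^2,\\
2p^2C&=\gamma x^3(1-x)+2x^3+\beta x\Big[(\gamma-4)(1-x)+\tfrac12x(17-9x)\Big]+\tfrac12\beta^2(1+3x).
\end{align*}
Both right sides are strictly positive on $[0,1]$.

\begin{proposition}\label{Prop:Real}
Let $\Re\ka\geq0$, and let $\mc K_\ka h=0$ for some $h\in\mc O\setminus\{0\}$. Then $\ka$ is real. Moreover, there is no $h_1\in\mc O$ with $\mc K_\ka h_1+(\partial_\ka\mc K_\ka)h=0$.
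\end{proposition}

\begin{proof}
Let $g=\varphi^\ka h$. Then $Wg'\bar g$ is $O(x^{\Re\ka+1/2})$ at $0$ and $O((1-x)^{\Re\ka+2})$ at $1$. Integration of $\bar g\,\mc P_\ka g=0$ gives
\begin{equation}\label{quad}
\ka^2\!\int_0^1\!MW|g|^2+\ka\!\int_0^1\!CW|g|^2+\int_0^1\!\Big(|g'|^2-\frac\nu p|g|^2\Big)W=0,
\end{equation}
and all integrals converge. The imaginary part of \eqref{quad} reads
\[
\Im\ka\int_0^1(2M\Re\ka+C)W|g|^2=0,
\]
so $\ka$ is real.

If $h_1$ exists, set $g_1=\varphi^\ka(h_1+h\log\varphi)$. Differentiating \eqref{pencil} in $\ka$, we get
\[
\mc P_\ka g_1+(2\ka M+C)Wg=0.
\]
Multiply by $\bar g$ and integrate by parts twice. The logarithms do not affect the vanishing of the boundary terms, and we obtain $\int_0^1(2\ka M+C)W|g|^2=0$. This is impossible.
\end{proof}

\begin{remark}
Everything so far applies also to $u_T^+$, for all $d\geq5$. For that solution $\nu<0$, so all three coefficients in \eqref{quad} are positive. This gives a short proof of the mode stability theorem of \cite{CDGH,G22}.
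\end{remark}

For $\ka\geq0$ we consider the quadratic form
\[
Q_\ka[g]:=\int_0^1\Big(|g'|^2+\Big(\ka^2M+\ka C-\frac\nu p\Big)|g|^2\Big)W
\]
in $L^2(Wp^{-1}dx)$. Its domain is the space $\mc V$ of functions with $\int_0^1(|g'|^2+p^{-2}|g|^2)W<\infty$. Cutting off at the endpoints shows that $C_c^\infty(0,1)$ is dense in $\mc V$. Hardy's inequality for the weights $x^{3/2}$ and $(1-x)^3$ then gives
\[
\int_0^1p^{-2}|g|^2W\lesssim\int_0^1\big(|g'|^2+p^{-1}|g|^2\big)W,
\]
so $Q_\ka$ is closed and bounded below. The embedding $\mc V\subseteq L^2(Wp^{-1}dx)$ is compact, because $p$ vanishes at both endpoints. Thus the spectrum of $Q_\ka$ is discrete.

Solutions of the eigenvalue equation with leading behavior $x^{-\ka/2-1/2}$ at $0$, or $(1-x)^{-\ka/2-2}$ at $1$, do not belong to $\mc V$. The eigenfunctions are therefore exactly the nonzero solutions in $\varphi^\ka\mc O$, and the eigenvalues are simple. We denote them by $\mu_0(\ka)<\mu_1(\ka)<\cdots$.

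\begin{proposition}\label{Prop:Count}
For $\ka\geq0$, the operator $\mc T_\ka$ has a nontrivial kernel in $\mc O$ if and only if $\mu_i(\ka)=0$ for some $i$. Each $\mu_i$ is continuous in $(\ka,\beta,\gamma)$, strictly increasing in $\ka$, and tends to $\infty$ as $\ka\to\infty$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{Lem:Euler} and \eqref{pencil}. The rest follows from the min-max principle. Indeed, $\mc V$ does not depend on the parameters, $Q_\ka$ and the norm of $L^2(Wp^{-1}dx)$ depend continuously on them as bounded forms on $\mc V$, and $pM$ and $pC$ have positive lower bounds.
\end{proof}

\subsection{The Morse index at $\la=0$}
We return to $\beta=\beta_-(d)$.

\begin{proposition}\label{Prop:Index}
Let $d\geq11$ be an integer. Then $\mu_0(0)<0$. Furthermore, $\mu_1(0)<0<\mu_2(0)$ for $d\leq17$, and $\mu_1(0)>0$ for $d\geq18$.
\end{proposition}

The numbers $E_i:=\mu_i(0)+\nu$ are the values of $E$ for which
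\begin{equation}\label{SL}
\frac pW(Wg')'+Eg=0
\end{equation}
has a nonzero solution in $\mc O$. Clearly $E_0=0$, with $g=1$, so $\mu_0(0)=-\nu<0$. To locate $E_1$ and $E_2$, we put $b:=1+\beta$ and expand $g=\sum_{n\geq0}g_n(1-x)^n$. The constant term of the left side of \eqref{SL} is $3bg_1+Eg_0$. The other coefficients vanish if and only if
\begin{equation}\label{rec}
b(n+1)(n+3)g_{n+1}+(n-1)(n-1+\gamma)g_{n-1}=(\delta_n-E)g_n,\qquad n\geq1,
\end{equation}
where $\delta_n:=bn(n+\frac72)+n(n+\gamma-\frac32)$. Note that $g_0$ does not occur in \eqref{rec}.

Let $o_n:=\big(b(n+1)(n+3)n(n+\gamma)\big)^{1/2}$, and consider on real sequences $(v_n)_{n\geq1}$ the form
\[
J[v]:=\sum_{n\geq1}\big(\delta_nv_n^2-2o_nv_nv_{n+1}\big).
\]
Since $(o_n+o_{n-1})/\delta_n\to2\sqrt b/(1+b)<1$, this form is closed in $\ell^2$ on the domain $\{\sum n^2v_n^2<\infty\}$, and its spectrum is discrete.

\begin{lemma}\label{Lem:Jacobi}
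The eigenvalues of $J$ are $E_1<E_2<\cdots$, and they are simple.
\end{lemma}

\begin{proof}
Put $g_n=\pi_nv_n$, where $\pi_1=1$ and $\pi_{n+1}/\pi_n=o_n/\big(b(n+1)(n+3)\big)$. This turns \eqref{rec} into the eigenvalue equation of $J$, whose solutions are determined by $v_1$. Note that $\pi_n^{1/n}\to b^{-1/2}$.

Let $g\in\mc O\setminus\{0\}$ solve \eqref{SL} with $E\neq0$. Then $g$ is not constant. It is holomorphic for $|1-x|<b$, since $0$ and $1$ are the only singular points in this disc. Hence $v$ is nonzero and decays exponentially.

Conversely, an eigenvector $v$ of $J$ gives a series that converges for $|1-x|<\sqrt b$, and $g_1\neq0$. If $E\neq0$, we choose $g_0=-3bg_1/E$ and obtain a solution of \eqref{SL} in $\mc O$. If $E=0$, then $(Wg')'=3bg_1W/p$, and integration over $(0,1)$ gives a contradiction.
\end{proof}

Next we introduce quasi-solutions. Let $m\in\{1,2\}$. We call a bounded sequence $(s_n)_{n\geq m}$ \emph{admissible} if $s_m=-(m+2)$ and $s_n>-(n+2)$ for $n>m$. Its \emph{error} is
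\begin{equation}\label{err}
\varepsilon_n:=\tfrac32\beta-\frac\nu n+(n+\gamma)q_n-(1+\beta)s_n,\qquad q_n:=\frac{s_{n+1}}{n+3+s_{n+1}}.
\end{equation}
The equations $\varepsilon_n=0$ are the Riccati form of \eqref{rec} at $E=\nu$. The next lemma is a ground state representation of $J$.

\begin{lemma}\label{Lem:Quasi}
Let $(s_n)_{n\geq m}$ be admissible. If $\varepsilon_n>0$ for all $n\geq m$, then $E_m>\nu$. If $m=1$ and $\varepsilon_n<0$ for all $n\geq1$, then $E_1<\nu$.
\end{lemma}

\begin{proof}
Set $P_n=n(n+\gamma)(1-q_n)$ and $S_n=bn(n+2+s_n)$. Then $P_n>0$, $S_m=0$, $P_nS_{n+1}=o_n^2$, and $\delta_n-\nu-P_n-S_n=n\varepsilon_n$. For $v$ in the form domain with $v_n=0$ for $n<m$, it follows that
\[
J[v]-\nu\|v\|_{\ell^2}^2=\sum_{n\geq m}n\varepsilon_nv_n^2+\sum_{n\geq m}\Big(\sqrt{P_n}\,v_n-\sqrt{S_{n+1}}\,v_{n+1}\Big)^2.
\]
The first claim now follows from the min-max principle. For the second, choose $v\neq0$ so that every term of the last sum vanishes. This sequence decays exponentially, because $P_n/S_{n+1}\to1/b<1$.
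\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Index}]
Appendix~\ref{App} provides admissible sequences of three kinds:
\begin{itemize}
\item with $m=1$ and positive errors, for $d\geq18$;
\item with $m=1$ and negative errors, for $11\leq d\leq17$;
\item with $m=2$ and positive errors, for $d\geq11$.
\end{itemize}
The proposition follows from Lemma~\ref{Lem:Quasi}.
\end{proof}

\subsection{The value $\la=1$}

\begin{proposition}\label{Prop:One}
For every real $d\geq11$, the kernel of $\mc T_{1/2}$ in $\mc O$ is trivial, and $\mu_0(\frac12)<0<\mu_1(\frac12)$.
\end{proposition}

\begin{proof}
We have $\mc T_{1/2}y=\big((1-x)\mc B_{1/2}y+(\gamma-\frac92)\xi y\big)'$. So a nonzero kernel element $y\in\mc O$ satisfies
\[
\big(x^{\gamma-1}(1-x)^{9/2-\gamma}\xi^{-3}y\big)'=c_1x^{\gamma-2}(1-x)^{7/2-\gamma}\xi^{-4}
\]
for a constant $c_1$. This constant is nonzero, since otherwise $y$ would be singular at $0$. Put $z=bx/\xi$ and $w(z)=(1-z/b)^{-1/2}y$. Then
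\[
z(1-z)w'+\big(\gamma-1-\tfrac72z\big)w=c_2(1-z/b)^{1/2},\qquad c_2\neq0.
\]
The function $w$ is holomorphic near $[0,1]$, and hence for $|z|<b$. On functions holomorphic in this disc, consider the linear functional determined by $z^n\mapsto(\gamma-1)_n/(\frac72)_n$. It annihilates the left side, because the operator there maps $z^n$ to $(n+\gamma-1)z^n-(n+\frac72)z^{n+1}$. Thus
\[
\sum_{n\geq0}\frac{(-\frac12)_n(\gamma-1)_n}{n!\,(\frac72)_n\,b^n}=0.
\]
All terms with $n\geq1$ are negative, and $(\gamma-1)/b>\frac{11}2$ by \eqref{beta}. The sum is therefore less than $1-\frac{11}{14}-\frac{121}{504}<0$, a contradiction.

By Proposition~\ref{Prop:Count}, $\mu_1(\frac12)$ is continuous in $d$ and never zero. At $d=18$ it exceeds $\mu_1(0)>0$, so it is always positive.

Finally, let $h=3-x$. From \eqref{K} and $\gamma>7+5\beta$ we get, on $[0,1]$,
\begin{align*}
\mc K_{1/2}h&=\gamma\big(3-\tfrac72x+\tfrac32x^2\big)-12+6x+\tfrac32x^2+\beta\big(9x-\tfrac{25}2\big)\\
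&>\big(9-\tfrac{37}2x+12x^2\big)+\tfrac\beta2\big(5-17x+15x^2\big)>0,
\end{align*}
since each of the three quadratics in parentheses has negative discriminant. By \eqref{pencil}, $Q_{1/2}[\varphi^{1/2}h]<0$, and so $\mu_0(\frac12)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Spec}]
We know that $\la=1$ is an eigenvalue. By Lemmas~\ref{Lem:ODE}--\ref{Lem:Euler} and Propositions~\ref{Prop:Real} and~\ref{Prop:Count}, the other unstable eigenvalues are exactly the numbers $2\ka\neq1$ for which $\ka\geq0$ is a zero of some $\mu_i$. By Propositions~\ref{Prop:Index} and~\ref{Prop:One}, the function $\mu_0$ has one zero, and it is larger than $\frac12$. The function $\mu_1$ has one zero, in $(0,\frac12)$, if $d\leq17$, and none if $d\geq18$. The remaining $\mu_i$ are positive.

Suppose that one of these eigenvalues is not algebraically simple. With $F_0,F_1$ from \eqref{chain}, put
\[
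y(\ka')=\mc A_{\ka'}\big(F_0+(\ka'-\ka)F_1\big).
\]
By \eqref{inter1}, $\mc T_{\ka'}y(\ka')=O((\ka'-\ka)^2)$. If $\ka\neq\frac12$, then $y(\ka)\neq0$. Applying $\mc E_{\ka'}$ and differentiating in $\ka'$, we contradict Proposition~\ref{Prop:Real}.

If $\ka=\frac12$, we may take $F_0=1$. Then $y(\frac12)=0$, and
\[
\partial_{\ka'}y\big(\tfrac12\big)=\frac{(1-x)F_1'-1}\xi
\]
lies in the kernel of $\mc T_{1/2}$. This function does not vanish at $x=1$, which contradicts Proposition~\ref{Prop:One}.
\end{proof}

\section{Nonlinear stability analysis}\label{Sec:Nonlin}

\noindent Fix $k>\frac d2+2$, and let $\mc H$ be the space of real pairs in $\mc H^{k-1}$. Let $\mb P$ be the sum of the Riesz projections of the unstable eigenvalues, and let $\mb P_1$ be the Riesz projection of $\la=1$. Both preserve $\mc H$. By Theorem~\ref{Thm:Spec} and Proposition~\ref{Prop:Compact}, $\mb P$ has rank $N_d+1$, and there is $\omega\in(0,1)$ with
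\begin{equation}\label{dich}
\|\mb S(\tau)(1-\mb P)\|+\|\mb S(-\tau)\mb P\|\lesssim e^{-2\omega\tau},\qquad\tau\geq0.
\end{equation}
Here the flow for negative times is taken on the finite-dimensional space $\rg\mb P$.

\subsection{The stable manifold at fixed blowup time}

\begin{proposition}\label{Prop:LP}
There are $\delta>0$ and a smooth map $\mb m$ from a neighborhood of $0$ in $\ker\mb P$ to $\rg\mb P$, with $\mb m(0)=0$ and $D\mb m(0)=0$, such that the following holds for all sufficiently small $\Phi_0\in\mc H$. The solution of \eqref{Phi} with data $\Phi_0$ is global and satisfies $\sup_\tau\|\Phi(\tau)\|_{\mc H}\leq\delta$ if and only if
\[
\mb P\Phi_0=\mb m\big((1-\mb P)\Phi_0\big).
\]
In that case, $\|\Phi(\tau)\|_{\mc H}\lesssim e^{-\omega\tau}\|\Phi_0\|_{\mc H}$.
\end{proposition}

\begin{proof}
For $\mb a\in\ker\mb P$, consider
\begin{equation}\label{LP}
\Phi(\tau)=\mb S(\tau)\mb a+\int_0^\tau\mb S(\tau-s)(1-\mb P)\mb N(\Phi(s))\,ds-\int_\tau^\infty\mb S(\tau-s)\mb P\mb N(\Phi(s))\,ds.
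\end{equation}
The map $\mb N$ is a sum of a bounded quadratic and a bounded cubic map on $\mc H$. Let $Y_\eta$ be the space of continuous $\mc H$-valued functions with norm $\sup_{\tau\geq0}e^{\eta\tau}\|\Phi(\tau)\|_{\mc H}$. By \eqref{dich}, for small $\delta$ and then small $\mb a$, the right side of \eqref{LP} is a contraction of the $\delta$-ball of both $Y_0$ and $Y_\omega$. The two fixed points coincide. We denote them by $\Phi_{\mb a}$.

The implicit function theorem shows that $\mb a\mapsto\Phi_{\mb a}\in Y_\omega$ is smooth, and $\|\Phi_{\mb a}\|_{Y_\omega}\lesssim\|\mb a\|_{\mc H}$. Set $\mb m(\mb a)=\mb P\Phi_{\mb a}(0)=O(\|\mb a\|_{\mc H}^2)$. Then $\Phi_{\mb a}$ solves \eqref{Phi} with data $\mb a+\mb m(\mb a)$.

Conversely, let $\Phi$ be a global solution bounded by $\delta$. Apply $\mb S(-\tau)\mb P$ to Duhamel's formula and let $\tau\to\infty$. This shows that $\Phi$ satisfies \eqref{LP} with $\mb a=(1-\mb P)\Phi_0$. Hence $\Phi=\Phi_{\mb a}$.
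\end{proof}

\subsection{Variation of the blowup time}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
In the similarity variables with vertex $(T,0)$, data $\mb f\in X$ give
\[
\Phi(0)=\mb U(T,\mb f):=\big(T^2f_1(T\cdot),\,T^3f_2(T\cdot)\big)-\Psi_*.
\]
Since $X$ has one more derivative than $\mc H$, the map $\mb U:(\frac12,\frac32)\times X\to\mc H$ is $C^1$. At the point $(1,u_1[0])$ it vanishes, its derivative in $\mb f$ is the restriction map $\mb R:X\to\mc H$, and
\[
\partial_T\mb U=2\alpha\beta\,\mb g,\qquad\mb g=\big(\xi^{-2},\,(\rho\partial_\rho+3)\xi^{-2}\big).
\]
The vector $\mb g$ spans $\rg\mb P_1$. Near this point define
\[
\mb G(T,\mb f):=\mb P\mb U(T,\mb f)-\mb m\big((1-\mb P)\mb U(T,\mb f)\big).
\]
At $(1,u_1[0])$ we have $\partial_T\mb G=2\alpha\beta\mb g$ and $D_{\mb f}\mb G=\mb P\mb R$.

By the implicit function theorem, for $|T-1|<\varepsilon$ and $\mb f$ in a small neighborhood $\mc U$ of $u_1[0]$, the scalar equation $\mb P_1\mb G=0$ is equivalent to $T=T_*(\mb f)$. Here $T_*$ is $C^1$ and $T_*(u_1[0])=1$. The map
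\[
\mb f\longmapsto(\mb P-\mb P_1)\,\mb G(T_*(\mb f),\mb f)
\]
takes values in a space of dimension $N_d$. Its derivative at $u_1[0]$ is $(\mb P-\mb P_1)\mb R$, which is onto because $\mb R$ has dense range. After shrinking $\mc U$, its zero set $\mc M$ is thus a $C^1$ submanifold of co-dimension $N_d$. Moreover, $\mb G(T,\mb f)=0$ holds exactly when $\mb f\in\mc M$ and $T=T_*(\mb f)$. Proposition~\ref{Prop:LP} now gives the ``only if'' part of (2).

Let $\mb f\in\mc M$ and $T=T_*(\mb f)$, and put $\eta=\|\mb f-u_1[0]\|_X$. Then $|T-1|\lesssim\eta$, and since $u_1[0]$ is smooth, $\|\Phi(0)\|_{\mc H^k}\lesssim\eta$. By Proposition~\ref{Prop:LP}, $\|\Phi(\tau)\|_{\mc H^{k-1}}\lesssim\eta e^{-\omega\tau}$. To recover the last derivative, we write
\[
\Phi(\tau)=\mb S_0(\tau)\Phi(0)+\int_0^\tau\mb S_0(\tau-s)\big(\mb L'\Phi(s)+\mb N(\Phi(s))\big)\,ds.
\]
The source term has vanishing first component, and its second component depends only on $\Phi_1$. Hence its norm in $\mc H^k$ is $\lesssim\|\Phi(s)\|_{\mc H^{k-1}}$. Lemma~\ref{Lem:Free} with $j=k$ gives $\|\Phi(\tau)\|_{\mc H^k}\lesssim\eta e^{-\omega\tau}$.

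Since $\|\Phi(\tau)\|_{\mc H^k}=\|u[t]-u_T[t]\|_{k,T}$ and $e^{-\tau}=(T-t)/T$, this proves (1). Shrinking $\mc U$ once more, we obtain the ``if'' part of (2).
\end{proof}

\appendix

\section{The quasi-solutions}\label{App}

\noindent Here we supply the sequences used in the proof of Proposition~\ref{Prop:Index}. Each is eventually constant. For a fixed sequence, \eqref{err} gives
\[
2\,\partial_d\varepsilon_n=2\beta'(d)\Big(\frac32+\frac3{2n}-s_n\Big)+q_n-\frac1n.
\]
By \eqref{beta}, $\varepsilon_n$ is increasing in $d\geq11$ whenever
\[
\sigma_n:=\min_{a\in\{0.169,\,0.179\}}\Big[a\Big(\frac32+\frac3{2n}-s_n\Big)+q_n-\frac1n\Big]
\]
is positive. If $s_n=s_{n+1}=s$, then
\begin{equation}\label{tail}
\varepsilon_n=-\big(s-\tfrac32\big)\beta+\frac{s(\gamma-3-s)}{n+3+s}-\frac\nu n.
\end{equation}

Table~\ref{Tab} defines three sequences. The entries $s_n$ are exact. The entries $\varepsilon_n$ and $\sigma_n$ are multiplied by $10^3$ and rounded to one decimal. To reproduce them it is enough to know that
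\[
\beta(11)\approx0.0840910,\quad\beta(12)\approx0.1693555,\quad\beta(17)\approx0.6044089,\quad\beta(18)\approx0.6923457.
\]

\begin{table}[ht]
\small
\[
\begin{array}{r|rrr|rrr|rrr}
&\multicolumn{3}{c|}{\text{I: }m=1,\ d=18}&\multicolumn{3}{c|}{\text{II: }m=1,\ d=17}&\multicolumn{3}{c}{\text{III: }m=2,\ d=11}\\
n&s_n&\varepsilon_n&\sigma_n&s_n&\varepsilon_n&\sigma_n&s_n&\varepsilon_n&\sigma_n\\ \hline
1&-3&23.7&3.1&-3&-16.2&1.6&&&\\
2&-0.043&2.3&31.5&-0.049&-0.7&33.4&-4&400.6&306.3\\
3&0.841&1.8&32.1&0.847&-1.5&33.0&-1&85.6&173.7\\
4&1.225&1.8&28.3&1.242&-0.5&28.3&0&49.3&133.5\\
5&1.418&1.1&24.2&1.447&-1.6&23.0&0.5&45.7&110.6\\
6&1.520&1.8&21.0&1.562&-0.3&18.5&0.8&46.6&93.9\\
7&1.573&2.2&18.7&1.631&-1.1&14.5&1&55.6&81.0\\
8&1.596&2.4&17.3&1.673&-0.4&11.3&1.15&39.3&67.9\\
9&1.598&1.3&17.0&1.700&-0.2&8.2&1.25&8.9&57.0\\
10&1.582&2.2&18.0&1.718&-1.4&5.3&1.3&25.8&53.2\\
11&1.550&2.5&20.5&1.730&-0.8&2.9&1.35&37.7&48.4\\
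12&3/2&&&1.740&-0.4&0.6&1.4&46.1&42.8\\
13&3/2&&&7/4&&&1.45&51.8&36.7\\
\geq14&3/2&&&7/4&&&3/2&&
\end{array}
\]
\caption{Three admissible sequences, with errors at the indicated dimension.}\label{Tab}
\end{table}

\emph{Positive errors for $m=1$ and $d\geq18$.} We use sequence I. For $n\leq11$ the errors are positive at $d=18$ and increase with $d$. For $n\geq12$, Eq.~\eqref{tail} gives
\begin{equation}\label{tail2}
n\varepsilon_n=\frac{3n}{2n+9}\Big(\gamma-\frac92\Big)-\nu.
\end{equation}
This is positive, because $3n>2n+9$, and because $\beta>\frac13$ implies $\nu<\gamma-\frac92$.

\emph{Positive errors for $m=2$ and $d\geq11$.} We use sequence III. For $n\leq13$ the errors are positive at $d=11$ and increase with $d$. For $n\geq14$, Eq.~\eqref{tail2} gives $n\varepsilon_n\geq\frac{42}{37}(\gamma-\frac92)-\nu$. The right side increases with $d$, and at $d=11$ it exceeds $3.40-3.38>0$.

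\emph{Negative errors for $m=1$ and $13\leq d\leq17$.} We use sequence II. For $n\leq12$ the errors are negative at $d=17$ and increase with $d$, so they are negative for $11\leq d\leq17$. For the remaining $n$ we apply the Cauchy-Schwarz inequality to \eqref{tail}, which gives
\begin{equation}\label{tail3}
\varepsilon_n\leq-\big(s-\tfrac32\big)\beta+\frac{\big(\sqrt{s(\gamma-3-s)}-\sqrt\nu\,\big)^2}{3+s}.
\end{equation}
For $s=\frac74$ and $d=13,14,15,16,17$, the right side is, to three decimals,
\[
-0.004,\quad-0.007,\quad-0.010,\quad-0.012,\quad-0.014.
\]

\emph{Negative errors for $m=1$ and $d=11,12$.} We take
\[
(s_1,\dots,s_7)=(-3,\ -0.02,\ 0.94,\ 1.4,\ 1.65,\ 1.8,\ 1.92),\qquad s_n=2\ \text{ for }n\geq8.
\]
The values of $10^3\varepsilon_n$ for $n=1,\dots,7$ are
\[
\begin{array}{c|rrrrrrr}
d=11&-38.2&-35.7&-31.0&-41.4&-41.5&-13.9&-20.6\\
d=12&-29.1&-13.1&-12.7&-30.5&-36.8&-13.6&-26.3
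\end{array}
\]
For $n\geq8$ we use \eqref{tail3} with $s=2$. Its right side is $-0.010$ for $d=11$ and $-0.032$ for $d=12$, to three decimals.

\end{document}
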